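\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{CL}{Clements--Lindstr\"om theorem}

\begin{document}

\title{The Caviglia--Maclagan theorem without linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia and Maclagan proved the Eisenbud--Green--Harris conjecture, over every field, for regular sequences whose degrees satisfy $a_j>\sum_{i<j}(a_i-1)$. We give a half-page proof that uses neither linkage nor duality. A dimension count lets one exchange the last form of the sequence for a power of a linear form. The same method gives a short proof of the extension to $a_j\ge\sum_{i<j}(a_i-1)$ due to Caviglia and De Stefani.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field, let $S=k[x_1,\dots,x_n]$, and let $2\le a_1\le\dots\le a_n$. Eisenbud, Green and Harris \cite{EGH} conjectured that the following theorem holds without hypothesis \eqref{growth}.

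\begin{theorem}[Caviglia--Maclagan {\cite[Theorem 2]{CM}}]\label{main}
Let $I\subseteq S$ be a homogeneous ideal containing a regular sequence of forms $f_1,\dots,f_n$ of degrees $a_1,\dots,a_n$. Suppose that
\begin{equation}\label{growth}
a_j>\sum_{i<j}(a_i-1)\qquad(2\le j\le n).
\end{equation}
Then $I$ has the same Hilbert function as an ideal containing $x_1^{a_1},\dots,x_n^{a_n}$.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{CM} uses two outside results: the Clements--Lindstr\"om theorem \cite{CL}, and the formula for the Hilbert function of a linked ideal \cite{DGO}, which rests on Gorenstein duality. It handles low degrees through an auxiliary conjecture for regular sequences of non-maximal length. For high degrees it links $I$ by $(f_1,\dots,f_n)$, applies the low-degree result to the link, and links back by $(x_1^{a_1},\dots,x_n^{a_n})$.

This is the simplest earlier proof that I know. The later treatments \cite[Proposition 3.4]{CD} and \cite{CDS} also use linkage. For $n=2$, a proof using the theorems of Macaulay and Gotzmann instead is given in \cite[Remark 2.4]{CDS}.

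Two stronger results are known. Caviglia and De Stefani \cite{CD} allow equality in \eqref{growth}. They build on \cite{CM} and add further links, Gotzmann's persistence theorem and a case analysis. A recent preprint of OpenAI \cite{OAI} proves the whole conjecture in characteristic zero, by a long construction involving division algebras and topological $K$-theory. It does not cover positive characteristic.

\subsection*{What is new}
The new ingredient is Step 2 of the proof below. Work modulo $f_1,\dots,f_{n-1}$, let $y$ be a linear nonzerodivisor, and put $a=a_n$. Then
\begin{center}
\emph{the ideal $y^aI:f_n$ contains $y^a$ and has the Hilbert function of $I$ in all degrees $\ge a-1$.}
\end{center}
This holds because an injective linear map between spaces of equal finite dimension is bijective. It replaces the linkage formula, both links, and the symmetry lemma \cite[Lemma 12]{CM}. It also keeps the induction among Artinian quotients, so the auxiliary conjecture and the saturation argument that goes with it are no longer needed.

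From \cite{CM} we keep the induction on $n$, the idea of slicing by a linear form (Step 1, proved here in full), and the use of the Clements--Lindstr\"om theorem to work one degree at a time. That theorem concerns only sets of monomials. It is our only input beyond textbook facts on regular sequences \cite{BH}, and the appendix recalls its proof.

Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. Section~\ref{equality} is a supplement, which recovers the theorem of \cite{CD} without linkage or Gotzmann persistence.

\section{Proof of Theorem \ref{main}}\label{proof}

Write $H_M(d)=\dim_kM_d$. Let $P$ be the set of monomials $x^u$ with $u_i<a_i$ for all $i$, and let $P_d$ be the set of those of degree $d$. Put $x^u<x^v$ if the first nonzero entry of $v-u$ is positive. A \emph{down-set} is a subset of $P$ closed under taking divisors. For a function $H\colon\mathbb N\to\mathbb N$ with $H(d)\le|P_d|$, let $L(H)\subseteq P$ consist of the $H(d)$ smallest elements of $P_d$, for every $d$.

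\begin{CL}[\cite{CL}]
If $D$ is a down-set and $H(d)=|D\cap P_d|$, then $L(H)$ is a down-set.
\end{CL}

The Hilbert series of $S/(f_1,\dots,f_n)$ is $\prod_i(1+t+\dots+t^{a_i-1})=\sum_d|P_d|t^d$, so $L(H_{S/I})$ is defined. It suffices to prove that
\begin{equation}\label{goal}
L(H_{S/I})\ \text{is a down-set},
\end{equation}
since the monomials outside this set then span the required ideal.

\begin{proof}[Proof of \eqref{goal}]
We use induction on $n$, the case $n=0$ being trivial. Field extension preserves Hilbert functions and regular sequences, so we may assume that $k$ is infinite. Put
\[
B=S/(f_1,\dots,f_{n-1}),\qquad f=f_n,\qquad a=a_n,\qquad \sigma=\sum_{i<n}(a_i-1),
\]
and regard $I$ as an ideal of $B$. As $B$ has positive depth, it has a nonzerodivisor $y\in B_1$. The ring $\bar B=B/yB$ is a complete intersection of degrees $a_1,\dots,a_{n-1}$ in $n-1$ variables, so it vanishes above degree $\sigma$. Hence $\dim B_d$ is constant for $d\ge\sigma$.

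\smallskip
\emph{Step 1: if a homogeneous ideal $J\subseteq B$ contains $y^a$, then $L(H_{B/J})$ is a down-set.}
Let $C=B/J$. For $0\le j<a$ we have $y^jC/y^{j+1}C\cong(\bar B/Q_j)(-j)$, where the annihilators $Q_j\subseteq\bar B$ increase with $j$. By induction the sets $D_j=L(H_{\bar B/Q_j})$, formed in $x_1,\dots,x_{n-1}$, are down-sets. They decrease with $j$, so $\bigcup_{j<a}x_n^jD_j$ is a down-set. It has $\sum_jH_{\bar B/Q_j}(d-j)=H_C(d)$ elements of degree $d$. Now apply the Clements--Lindstr\"om theorem.

\smallskip
\emph{Step 2: exchange $f$ for $y^a$.}
Consider the ideals
\[
J'=I+y^aB,\qquad J''=\{b\in B: fb\in y^aI\}.
\]
Both contain $y^a$, the second because $f\in I$. Clearly $J'_d=I_d$ for $d\le a-1$. For $d\ge\sigma$, the multiplication maps $f,y^a\colon B_d\to B_{d+a}$ are injections between spaces of equal dimension, hence bijections. So $J''_d=f^{-1}(y^aI_d)$ has the same dimension as $I_d$.

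\smallskip
By Steps 1 and 2, the set $L(H_{B/I})$ agrees with one down-set in degrees $\le a-1$ and with another in degrees $\ge\sigma$. Since $\sigma\le a-1$, any two consecutive degrees lie together in one of these ranges. Therefore $L(H_{B/I})$ is a down-set.
\end{proof}

\section{Supplement: the case of equality}\label{equality}

\begin{theorem}[Caviglia--De Stefani \cite{CD}]
Theorem~\ref{main} remains true with $\ge$ in place of $>$ in \eqref{growth}.
\end{theorem}

\begin{proof}
Run the same induction, and put $H=H_{B/I}$. The only new case is $a=\sigma$, which forces $n\ge3$. Steps 1 and 2 still apply. It remains to show that $L(H)$ contains the divisors of degree $a-1$ of its elements of degree $a$.

Let $1=m_0<m_1<\dots<m_{e-1}$ be the elements of $P$ not involving $x_n$. Setting $x_n=1$ identifies $P_{a-1}$ with $\{m_0,\dots,m_{e-2}\}$ and $P_a$ with $\{m_1,\dots,m_{e-1}\}$, preserving order. Every divisor of $m_i$ is some $m_j$ with $j\le i$. So we are done if $H(a-1)>H(a)$. We are also done if $I_{a-1}=0$ or $I_a=B_a$. Suppose that none of these holds. Since $\dim B_{a-1}=e-1$ and $\dim B_a=e$, we then have $\dim I_a\le\dim I_{a-1}+1$.

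Inside $B[1/y]$, put $F_d=y^{-d}B_d$. These spaces increase with $d$. Their union $R=F_a$ is a finite-dimensional algebra generated by $F_1$, with associated graded ring $\bar B$. Also $1\in F_1$ and $\dim F_1=n$. The element $f/y^a$ is a nonzerodivisor of $R$, hence a unit. So the subspaces $V=y^{1-a}I_{a-1}$ and $W=y^{-a}I_a$ of $R$ satisfy
\begin{equation}\label{pair}
0\ne V\subseteq F_{a-1},\qquad F_1V\subseteq W\ne R,\qquad RW=R,\qquad \dim W\le\dim V+1.
\end{equation}
We show that no pair of subspaces satisfies \eqref{pair}. Take such a pair with $\dim V$ minimal.

First, $F_1V\not\subseteq V$. Otherwise, take $d$ least with $V\subseteq F_d$. An element of $V\setminus F_{d-1}$ would give a nonzero socle element of $\bar B$ of degree $d<\sigma$, whereas the socle of this complete intersection is $\bar B_\sigma$. It follows that $F_1V=W$, $\dim W/V=1$ and $RV=R$. Also $F_1W\not\subseteq W$, since $RW=R\ne W$.

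A vector space is not a union of two proper subspaces, so some $x\in F_1$ has both $xV\not\subseteq V$ and $xW\not\subseteq W$. Then
\[
U=\{v\in V:xv\in V\}\ \text{ has codimension one in $V$},\qquad \{w\in W:xw\in W\}=V.
\]
For $z\in F_1$ and $u\in U$, both $zu$ and $x(zu)=z(xu)$ lie in $W$, so $zu\in V$. Thus the pair $(U,V)$ satisfies \eqref{pair} unless $U=0$. By minimality $U=0$. So $V$ is spanned by one element $v$, which is a unit because $RV=R$. Hence $n=\dim F_1v=\dim W=2$, a contradiction.
\end{proof}

\appendix
\section{The Clements--Lindstr\"om theorem}

For completeness we give a compact version of the compression argument of \cite{CL}. No novelty is claimed for it.

Identify monomials with exponent vectors, and let $e_i$ be the unit vectors. For $A\subseteq P_d$, let the \emph{shadow} $\partial A$ be the set of divisors of degree $d-1$ of elements of $A$. Let $A^*$ be the initial segment of $P_d$ of size $|A|$. The theorem follows at once from the inclusion
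\[
\partial(A^*)\subseteq(\partial A)^*,
\]
which we prove by induction on $n$. We may assume $\emptyset\ne A\ne P_d$, so that $d\ge1$ and $n\ge2$.

\smallskip
\emph{The set $\partial(A^*)$ is an initial segment.}
The smallest multiple $w^+\in P_d$ of $w\in P_{d-1}$ is obtained by raising the last non-maximal coordinate of $w$. Since $w\in\partial(A^*)$ if and only if $w^+\in A^*$, it suffices to show that $w<z$ implies $w^+\le z^+$. Let $i$ be the first index with $w_i\ne z_i$. Then $w_i<z_i$, and $z_j<w_j$ for some $j>i$. So $w$ is raised at an index $\ge i$, and $z$ at an index $>i$. Hence $w^+<z^+$, unless $w^+=w+e_i$ agrees with $z^+$ in the first $i$ coordinates. In that case the remaining coordinates of $w^+$ are maximal, and comparing degrees gives $w^+=z^+$.

It remains to prove that $|\partial(A^*)|\le|\partial A|$.

\smallskip
\emph{The case $n=2$.}
If $d<a_2$, then $A^*=\{(i,d-i):0\le i<|A|\}$, so $|\partial(A^*)|\le|A|$. Choose $p\in P_d\setminus A$. Sending $u$ to $u-e_2$ if $u<p$, and to $u-e_1$ if $u>p$, injects $A$ into $\partial A$. If $d\ge a_2\ge a_1$, then every element of $P_d$ has both coordinates positive. So $|\partial A|\ge|A|+1$, with equality for initial segments.

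\smallskip
\emph{The case $n\ge3$.}
Among the subsets of $P_d$ of the given size with smallest shadow, choose $A$ so that the sum of the positions of its elements in $P_d$ is least. We show that $A=A^*$.

Fix $i$, and let $A_j$ be the slice $\{u\in A:u_i=j\}$, with the $i$th coordinate deleted. The corresponding slice of $\partial A$ is $\partial(A_j)\cup A_{j+1}$. If every $A_j$ is replaced by $A_j^*$, then by induction this slice has size at most $\max(|\partial(A_j)|,|A_{j+1}|)$, so the shadow does not grow. By the choice of $A$, we have $A_j=A_j^*$. Thus
\begin{equation}\label{compressed}
\text{if $u<v$ in $P_d$, $v\in A$, and $u_i=v_i$ for some $i$, then $u\in A$.}
\end{equation}

Suppose that $A\ne A^*$. Then $u=\min(P_d\setminus A)$ is smaller than $v=\max A$. We claim that $v_n>u_n$. If not, let $w$ be the smallest element of $A$ with $w>u$ and $w_n\le u_n$. By \eqref{compressed}, $w_1>u_1$ and $w_n<u_n$. Take the largest $i<n$ with $w_i>0$, and put $w'=w-e_i+e_n<w$. As $n\ge3$, \eqref{compressed} gives $w'\in A$, and then $w'<u$ by the choice of $w$. This forces $i=1$ and $w'=(u_1,0,\dots,0,w_n+1)$. So $w'$ divides $u$ and has the same degree. Hence $w'=u\notin A$, a contradiction.

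Now replace $v$ by $u$ in $A$. The element $v-e_n$ leaves the shadow, because its smallest multiple in $P_d$ is $v$. Only $u-e_n$ can enter the shadow. Indeed, if $i<n$ and $u_i>0$, then $u-e_i$ divides $u-e_i+e_n$, which lies in $P_d$ because $u_n<v_n$, and lies in $A$ because it is smaller than $u$. So the shadow does not grow, contradicting the choice of $A$. \qed

\end{document}
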